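\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\MA}{\operatorname{MA}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of the uniform estimate]{A short proof of the uniform estimate for degenerate complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniform a priori estimate of Di Nezza, Guedj and Guenancia for degenerate complex Monge-Amp\`ere equations. It compares the quasi-plurisubharmonic envelopes of the multiples of the solution, and it involves no capacity estimate, auxiliary equation or nonlinear weight. The resulting bound is smaller than the original one, and it is logarithmic in the norm of the density.
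\end{abstract}

\maketitle

\section*{Introduction}

K\"ahler-Einstein metrics on mildly singular varieties are obtained by solving a degenerate complex Monge-Amp\`ere equation on a resolution \cite{Yau78,Kol98,EGZ09}. To follow these metrics in a family, one has to bound the solution by quantities that stay under control when the complex structure and the cohomology class move. Di Nezza, Guedj and Guenancia \cite[Thm.~A]{DGG23} proved such a bound and based their study of families on it. The purpose of this note is to give a simpler proof.

\smallskip

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n\ge1$, and $\omega$ is a smooth closed semi-positive $(1,1)$-form with $V:=\int_X\omega^n>0$. For $u$ in the set $\PSH(X,\omega)$ of $\omega$-plurisubharmonic ($\omega$-psh) functions, we write
$$
\omega_u:=\omega+dd^cu,\qquad \MA(u):=V^{-1}\omega_u^n .
$$
The product is the non-pluripolar one when $u$ is unbounded.

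\subsection*{The uniform estimate}

We prove the following.

\begin{bigthm}\label{thmA}
Let $\nu$ and $\mu=f\nu$ be probability measures on $X$, and let $p>1$ have conjugate exponent $q$. Suppose that there are constants $\alpha,A_\alpha,C>0$ with
\begin{enumerate}
\item[(H1)] $\int_Xe^{-\alpha(\psi-\sup_X\psi)}d\nu\le A_\alpha$ for every $\psi\in\PSH(X,\omega)$;
\item[(H2)] $\|f\|_{L^p(\nu)}\le C$.
\end{enumerate}
If $\f\in\PSH(X,\omega)$ satisfies $\MA(\f)=\mu$ and $\sup_X\f=0$, then $-M_0\le\f\le0$, where
$$
M_0=\frac q\alpha\cdot\frac{n^2+(2n+1)\log\big(CA_\alpha^{1/q}\big)}{n+1}.
$$
Moreover, if $b_n>0$ is any constant such that $e^{-1/x}\le b_n^nx^{2n}$ for $x>0$, then
$$
M_0\le M:=1+C^{1/n}A_\alpha^{1/nq}e^{\alpha/nq}\,b_n\Big[5+e\alpha^{-1}C(q!)^{1/q}A_\alpha^{1/q}\Big].
$$
\end{bigthm}

Here $q!=\Gamma(q+1)$. The inequality $-M\le\f\le0$ is \cite[Thm.~A]{DGG23}.

\begin{rem}
As in \cite{DGG23}, the solution $\f$ exists and is unique by \cite[Thm.~A]{BEGZ10}. The proof of the estimate uses neither fact, and it does not assume that $\f$ is bounded.
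\end{rem}

The same argument applies to less integrable densities (Theorem~\ref{thm:orlicz}) and to big classes (Theorem~\ref{thm:big}). It thus covers all three uniform estimates of \cite[\S1]{DGG23}.

\subsection*{Envelopes at all scales}

Set $B=CA_\alpha^{1/q}$. For $0<\e\le1$, consider the largest $\e\omega$-psh function below $\f$, and let $s(\e)$ be its supremum. This number goes from $\sup_X\f$ to $\inf_X\f$ as $\e$ goes from $1$ to $0$. The envelope touches $\f$ on a set of $\mu$-measure at least $\e^n$. Exponential integrability then forces
$$
s(\e)-s(\e/2)\le \e\,\frac q\alpha\log\big(B\,(2/\e)^n\big).
$$
Adding these inequalities for $\e=1,\frac12,\frac14,\dots$ gives $\f\ge-\frac q\alpha(2\log B+4n\log2)$.

This already implies $\f\ge-M$ when $b_n\ge3n$. One is free to choose $b_n$ so, and the condition is automatic if $n\ge6$. Replacing the supremum by the Monge-Amp\`ere energy turns the sum into an integral. This yields the constant $M_0$, and hence $M$ for every $n$ and every $b_n$.

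\subsection*{Earlier proofs}

The proof in \cite{DGG23} follows Ko{\l}odziej \cite{Kol98}. It dominates $\mu$ by the Monge-Amp\`ere capacity, by way of the Alexander-Taylor capacity. It then runs a De Giorgi iteration on sublevel sets, whose starting level needs a separate estimate. Guo, Phong and Tong \cite{GPT23} replace capacities by an auxiliary Monge-Amp\`ere equation for each sublevel set, and Dang, Zhang and Zhou \cite{DZZ26} carry this method over to big classes. In \cite{GL25b}, Ko{\l}odziej's estimate for K\"ahler forms is reduced to Yau's Moser iteration.

The closest work, and the simplest proof we know of, is due to Guedj and Lu \cite[Thm.~2.1]{GL25a}. The idea of testing the integrability hypothesis on an envelope is theirs. They use the envelope of $\chi\circ\f$, for a concave weight $\chi$ built from the distribution function of $\f$. They bound the supremum of this envelope from below, integrate a second order differential inequality for $\chi$, and conclude by the domination principle. Here only the multiples of $\f$ occur, and none of these steps is needed.

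The individual ingredients are known. The inequality \eqref{eq:dom} is the linear case of \cite[Lem.~1.7]{GL25a}; see also \cite{DDL21} and \cite[Lem.~2.6]{BLZ26}. Envelopes of large multiples also appear in proofs of the domination principle, as in \cite[\S2]{DZZ26}. In \S\ref{sec:integral}, the use of Jensen's inequality is Tian's way of bounding energy by entropy \cite{Tia00}, and the variation of the energy of an envelope is the elementary half of a formula of Berman and Boucksom \cite{BB10}. What appears to be new is the comparison of the envelopes at different scales, with $\inf_X\f$ read off in the limit.

\section{Comparing the envelopes}

Theorem~\ref{thmA} will follow from H\"older's inequality and the next statement.

\begin{thm}\label{thm:main}
Let $\mu$ be a probability measure on $X$, and let $a,B>0$ be such that
\begin{equation}\label{H}\tag{H}
\int_Xe^{a(\sup_X\psi-\psi)}d\mu\le B\qquad\text{for every }\psi\in\PSH(X,\omega).
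\end{equation}
If $\f\in\PSH(X,\omega)$ satisfies $\MA(\f)=\mu$ and $\sup_X\f=0$, then
$$
\f\ge-\frac{n^2+(2n+1)\log B}{(n+1)\,a}.
$$
\end{thm}

Note that \eqref{H} forces $B\ge1$.

\subsection{Preliminaries on envelopes}\label{sec:prelim}

Let $u,w$ be bounded $\omega$-psh functions. The Bedford-Taylor products $\omega_u^k\wedge\omega^{n-k}$ are positive measures of mass $V$ \cite{BT82,GZ17}. For an arbitrary $\f\in\PSH(X,\omega)$, the measure $\MA(\f)$ agrees by construction with $\MA(\max(\f,-j))$ on $\{\f>-j\}$. We use three standard facts.

\begin{enumerate}
\item[(P1)] If $u\le w$, then $\mathbf 1_{\{u=w\}}\MA(u)\le\MA(w)$. See \cite[Lem.~1.3]{GL25a}.
\item[(P2)] If $h$ is a bounded quasi-psh function, there is a largest $\omega$-psh function $P(h)\le h$. It is bounded, and $\MA(P(h))$ is carried by $\{P(h)=h\}$. See \cite[\S2]{GLZ19} or \cite[Prop.~1.6]{GL25a}.
\item[(P3)] The set $\{\psi\in\PSH(X,\omega);\ \sup_X\psi=0\}$ is bounded in $L^1(X)$, for any fixed smooth volume form. See \cite[Prop.~8.5]{GZ17}.
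\end{enumerate}

In \S\ref{sec:integral} we also use the Monge-Amp\`ere energy
$$
E(u):=\frac1{(n+1)V}\sum_{k=0}^n\int_Xu\;\omega_u^k\wedge\omega^{n-k}.
$$
It is concave, in the sense that \cite[Prop.~2.1]{BBGZ13}
\begin{equation}\label{eq:concave}
E(w)\le E(u)+\int_X(w-u)\MA(u).
\end{equation}
Bounding $u$ by its supremum in the terms $k<n$ of the sum, we also get
\begin{equation}\label{eq:Esup}
E(u)\le\frac n{n+1}\sup_Xu+\frac1{n+1}\int_Xu\MA(u)\le\sup_Xu .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Domination of the contact measures}

Fix $j>0$ and set $\phi:=\max(\f,-j)$. It suffices to prove the bound for $\phi$ and let $j\to+\infty$. The probability measures $\MA(\phi)$ and $\mu$ agree on $\{\f>-j\}$, and $\phi$ is constant outside this set. Hence
\begin{equation}\label{eq:law}
\int_X\chi(\phi)\MA(\phi)=\int_X\chi(\phi)\,d\mu\qquad\text{for every continuous }\chi:\R\to\R .
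\end{equation}

For $0<\e\le1$ we set
$$
u_\e:=P(\phi/\e),\qquad\sigma_\e:=\MA(u_\e),\qquad s(\e):=\e\sup_Xu_\e .
$$
Thus $\sigma_\e$ is a probability measure, $u_1=\phi$ and $s(1)=0$. We have $\e u_\e\le\phi$, with equality $\sigma_\e$-almost everywhere by (P2). This inequality can be rewritten as
\begin{equation}\label{eq:below}
s(\e)-\phi\le\e\,\big(\sup_Xu_\e-u_\e\big).
\end{equation}

\begin{lem}\label{lem:key}
\begin{enumerate}
\item[(i)] For all $\e,\delta\in(0,1]$, one has $\int_Xe^{a(s(\e)-\phi)/\e}\,d\sigma_\delta\le B\delta^{-n}$.
\item[(ii)] $\limsup_{\e\to0}s(\e)\le\inf_X\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\omega+dd^c(\delta u_\delta)=(1-\delta)\omega+\delta\omega_{u_\delta}$, the function $\delta u_\delta$ is $\omega$-psh and $\MA(\delta u_\delta)\ge\delta^n\sigma_\delta$. By (P2) and (P1),
\begin{equation}\label{eq:dom}
\delta^n\sigma_\delta\le\mathbf 1_{\{\delta u_\delta=\phi\}}\MA(\delta u_\delta)\le\MA(\phi).
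\end{equation}
Using \eqref{eq:law}, then \eqref{eq:below} and \eqref{H}, we obtain
$$
\delta^n\int_Xe^{a(s(\e)-\phi)/\e}\,d\sigma_\delta\le\int_Xe^{a(s(\e)-\phi)/\e}\,d\mu\le\int_Xe^{a(\sup_Xu_\e-u_\e)}\,d\mu\le B .
$$

(ii) By (P3), the right-hand side of \eqref{eq:below} tends to $0$ in $L^1(X)$ as $\e\to0$. The set $\{\phi<\limsup_{\e\to0}s(\e)\}$ therefore has zero volume. It is open because $\phi$ is upper semi-continuous, so it is empty.
\end{proof}

\subsubsection{A first lower bound}\label{sec:sum}

Set $g(\delta):=a^{-1}\log(B\delta^{-n})$. Since $\phi=\delta u_\delta\le s(\delta)$ holds $\sigma_\delta$-almost everywhere, Lemma~\ref{lem:key}\,(i) gives
\begin{equation}\label{eq:step}
s(\e)-s(\delta)\le\e\,g(\delta).
\end{equation}
We take $\e=2^{-k}$ and $\delta=2^{-k-1}$, and sum over $k\ge0$. By Lemma~\ref{lem:key}\,(ii),
\begin{equation}\label{eq:first}
-\inf_X\phi\le\sum_{k\ge0}2^{-k}g(2^{-k-1})=\frac{2\log B+4n\log2}{a}.
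\end{equation}
This is Theorem~\ref{thm:main} up to the value of the numerical constants.

\subsubsection{From the sum to an integral}\label{sec:integral}

To get the stated constants we work with $F(\e):=\e E(u_\e)$ in place of $s(\e)$. The gain is that the factor $\e$ in \eqref{eq:step} becomes $\e-\delta$. This paragraph does not rely on \eqref{eq:first}.

Lemma~\ref{lem:key}\,(i) with $\e=\delta$ and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\sup_Xu_\delta-\int_Xu_\delta\,d\sigma_\delta=\frac1\delta\int_X\big(s(\delta)-\phi\big)\,d\sigma_\delta\le g(\delta).
\end{equation}
Let $0<\delta<\e\le1$. We have $\e u_\e\le\phi=\delta u_\delta$ almost everywhere for $\sigma_\delta$. Applying \eqref{eq:concave} to $w=u_\e$ and $u=u_\delta$, and then \eqref{eq:Esup} and \eqref{eq:jensen}, we find
$$
F(\e)-F(\delta)\le(\e-\delta)\Big(E(u_\delta)-\int_Xu_\delta\,d\sigma_\delta\Big)\le(\e-\delta)\,\frac n{n+1}\,g(\delta).
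$$
We add these inequalities along the subdivision $\frac1N<\frac2N<\dots<1$. As $g$ is non-negative and decreasing, and $F\le s$ by \eqref{eq:Esup},
$$
F(1)\le s(1/N)+\frac n{n+1}\int_0^1g(\delta)\,d\delta .
$$
On the other hand $F(1)=E(\phi)\ge\int_X\phi\,d\sigma_1\ge-g(1)$, by \eqref{eq:concave} with $w=0$ and \eqref{eq:jensen} with $\delta=1$. Letting $N\to+\infty$ and using Lemma~\ref{lem:key}\,(ii), we conclude that
\begin{equation}\label{eq:final}
-\inf_X\phi\le g(1)+\frac n{n+1}\int_0^1g(\delta)\,d\delta .
\end{equation}
Since $g(1)=a^{-1}\log B$ and $\int_0^1g=a^{-1}(n+\log B)$, Theorem~\ref{thm:main} is proved. \qed

\subsection{Proof of Theorem~\ref{thmA}}\label{sec:thmA}

Set $a=\alpha/q$ and $B=CA_\alpha^{1/q}$. For $\psi\in\PSH(X,\omega)$, H\"older's inequality gives
$$
\int_Xe^{a(\sup_X\psi-\psi)}f\,d\nu\le\|f\|_{L^p(\nu)}\Big(\int_Xe^{\alpha(\sup_X\psi-\psi)}d\nu\Big)^{1/q}\le B .
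$$
So \eqref{H} holds, and Theorem~\ref{thm:main} yields $\f\ge-M_0$.

It remains to compare $M_0$ with $M$. Taking $x=1/(2n)$ shows that $b_n\ge4n^2e^{-2}$. Also $q!\ge\int_q^\infty t^qe^{-t}dt\ge(q/e)^q$. Set $y:=(1+\frac1n)\log B\ge0$. Keeping only the last term of $M$, we get
\begin{equation}\label{eq:M}
aM\ge b_nB^{1+1/n}\ge4n^2e^{y-2}.
\end{equation}
On the other hand,
$$
\frac{aM_0}{n^2}=\frac1{n+1}+\frac{2n+1}{n(n+1)^2}\,y\le\frac12+\frac34\,y\le\frac34\,e^{y-1/3}\le4e^{y-2}.
$$
The last two inequalities come from $1+t\le e^t$ and $e^5<149<(16/3)^3$. Hence $M_0\le M$. \qed

\begin{rem}
By \eqref{eq:M} we have $aM\ge b_n(1+\log B)$. The bound \eqref{eq:first} is therefore at most $M$ whenever $b_n\ge3n$. This always holds for $n\ge6$, since $b_n\ge4n^2e^{-2}$.
\end{rem}

\section{Two extensions}

\subsection{Less integrable densities}

The exponential in \eqref{H} only served to produce an integrable function $g$. A moment of order $m>n$ does as well, which is the hypothesis of \cite[Thm.~2.1]{GL25a}. We obtain \cite[Thm.~1.5]{DGG23} with an explicit constant.

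\begin{thm}\label{thm:orlicz}
In Theorem~\ref{thmA}, replace \textup{(H2)} by the condition $\int_Xf|\log f|^m\,d\nu\le C$, for some $m>n$. Then
$$
\f\ge-\frac{2m-n}{m-n}\,K,\qquad\text{where }K:=\frac2\alpha\,(C+m^mA_\alpha)^{1/m}.
$$
\end{thm}

\begin{proof}
Let $\psi\in\PSH(X,\omega)$ and $t:=\sup_X\psi-\psi$. Where $f\ge e^{\alpha t/2}$ we have $ft^m\le(2/\alpha)^mf|\log f|^m$. Elsewhere $ft^m\le t^me^{\alpha t/2}\le(2m/\alpha)^me^{\alpha t}$. Hence $\int_Xt^m\,d\mu\le K^m$.

The relations \eqref{eq:law}, \eqref{eq:below}, \eqref{eq:dom} and Lemma~\ref{lem:key}\,(ii) do not depend on \eqref{H}. The first three give
$$
\delta^n\int_X\big(s(\delta)-\phi\big)_+^m\,d\sigma_\delta\le\int_X\big(s(\delta)-\phi\big)_+^m\,d\mu\le\delta^mK^m .
$$
By H\"older's inequality, \eqref{eq:jensen} holds with $g(\delta)=K\delta^{-n/m}$. This function is non-negative and decreasing, so \eqref{eq:final} holds too. Finally $g(1)+\int_0^1g=\frac{2m-n}{m-n}K$.
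\end{proof}

\subsection{Big classes}

Let $\theta$ be a smooth closed real $(1,1)$-form whose class is big, of volume $V$. We now write $\MA(u)=V^{-1}\theta_u^n$ for the non-pluripolar measure of $u\in\PSH(X,\theta)$. Let $V_\theta$ be the largest non-positive $\theta$-psh function. A $\theta$-psh function $u$ has minimal singularities if $u-V_\theta$ is bounded on the ample locus, whose complement is pluripolar.

The facts of \S\ref{sec:prelim} remain true when bounded functions are replaced by functions with minimal singularities. Their mixed products have mass $V$ \cite{BEGZ10}, (P1) is \cite[Lem.~2.9]{DDL25}, and (P3) is unchanged. Property (P2) holds for a quasi-continuous obstacle $h$, if $P(h)$ denotes the largest $\theta$-psh function below $h$ outside a pluripolar set and this function exists \cite[Lem.~2.7]{DL22}. The energy
$$
E(u):=\frac1{(n+1)V}\sum_{k=0}^n\int_X(u-V_\theta)\,\theta_u^k\wedge\theta_{V_\theta}^{n-k}
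$$
satisfies \eqref{eq:concave} \cite[Prop.~2.1]{BBGZ13}. Since $u-V_\theta\le\sup_Xu$, it satisfies \eqref{eq:Esup} with $u-V_\theta$ under the integral sign.

Since $M_0\le M$, the next statement contains \cite[Thm.~1.9]{DGG23}.

\begin{thm}\label{thm:big}
Assume \textup{(H1)} for all $\psi\in\PSH(X,\theta)$, and \textup{(H2)}. If $\f\in\PSH(X,\theta)$ satisfies $\MA(\f)=\mu$ and $\sup_X\f=0$, then $V_\theta-M_0\le\f\le V_\theta$.
\end{thm}

\begin{proof}
The upper bound holds by definition of $V_\theta$, and \eqref{H} holds as in \S\ref{sec:thmA}. On the ample locus, set
$$
\phi:=\max(\f-V_\theta,-j),\qquad u_\e:=P(V_\theta+\phi/\e),\qquad v_\e:=u_\e-V_\theta .
$$
Then $V_\theta-j/\e\le u_\e\le V_\theta$ and $u_1=\max(\f,V_\theta-j)$. As before, let $\sigma_\e=\MA(u_\e)$ and $s(\e)=\e\sup_Xu_\e$. The identity \eqref{eq:law} holds with $\sigma_1$ in place of $\MA(\phi)$, for the same reason.

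We have $\e v_\e\le\phi$ outside a pluripolar set, with equality $\sigma_\e$-almost everywhere. Since $u_\e\le v_\e$, the inequality \eqref{eq:below} holds outside a pluripolar set. The $\theta$-psh function $\delta u_\delta+(1-\delta)V_\theta$ lies below $u_1$ and equals it $\sigma_\delta$-almost everywhere. Its Monge-Amp\`ere measure is at least $\delta^n\sigma_\delta$, so $\delta^n\sigma_\delta\le\sigma_1$ by (P1). Lemma~\ref{lem:key} follows, with the essential infimum of $\phi$ in (ii).

The computation of \S\ref{sec:integral} now applies with $v_\delta$ in place of $u_\delta$ under the integral signs, and $w=V_\theta$ in place of $w=0$. It gives $\phi\ge-M_0$ almost everywhere. Taking $j>M_0$, we get $\f\ge V_\theta-M_0$ almost everywhere. This holds everywhere because both sides are quasi-psh.
\end{proof}

\end{document}
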